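\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\Hb}{\boldsymbol{H}}
\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\Zb}{\boldsymbol{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CIF}{CIF}

\title{Causal Aggregation from Pairwise Experiments:\\
Sharp Identification and Estimation of Joint Causal Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

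\begin{document}
\maketitle

\begin{abstract}
Causal aggregation recovers the joint effect of many covariates on a response
from experiments that each randomize only a few of them. The existing non-linear
theory requires all variables in an interaction to be randomized together. We show
that pairs are enough, whatever the order of the interaction. If the response has
additive noise and the experiments have the same support, its structural function
is identified if and only if every covariate is randomized somewhere, and every
pair that may interact and has unknown causal order is randomized together
somewhere. Hidden confounding is arbitrary, and neither Gaussianity nor
faithfulness is assumed. We also characterize the identifying designs when the
covariates have additive noise. If their mechanisms are moreover invariant,
single-variable experiments suffice without knowledge of the graph. We construct
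an estimator that satisfies an oracle inequality and, from a bounded number of
experiments, attains the minimax rate of fully randomized sparse non-parametric
regression. In the high-dimensional linear case with one constraint per covariate,
we remove the cone invertibility condition and determine the minimax rate,
including its exponential dependence on the sparsity.
\end{abstract}

\section{Introduction}

The effect of setting many covariates at once is easy to estimate if all of them
can be randomized in one experiment. Often they cannot, and the analyst holds
several data sets, in each of which a few covariates were randomized while the rest
remained confounded with the response. \citet{RR22} developed causal aggregation
for this situation. Their non-linear identification result (Proposition~7 there)
recovers the structural function $f^0$ of the response provided that
\begin{equation}\label{eq:old}
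f^0(x)=\sum_{e} f_e(x_{\phi(e)}),
\end{equation}
where $\phi(e)$ is the set of covariates randomized in experiment $e$. An
interaction of ten variables thus calls for an experiment that randomizes all ten.
Their high-dimensional linear result (Proposition~5 there) assumes that a cone
invertibility factor is not too small. We remove the first hypothesis, find the
exact condition that replaces it, and remove the second when each covariate has
its own constraint. Two examples show what is possible and what is not.

\begin{example}\label{ex:known}
Let $Y=f^0(X_1,X_2)+\epsilon_Y$, with hidden variables acting on $X_1$, $X_2$ and
the centered noise $\epsilon_Y$. Suppose we know that $X_2$ does not cause $X_1$.
When $X_2$ is randomized, it is independent of the pair $(X_1,\epsilon_Y)$, so
\[
\E[Y\mid X_1,X_2]=f^0(X_1,X_2)+\E[\epsilon_Y\mid X_1].
\]
This gives $f^0$ up to an additive function of $x_1$. When $X_1$ is randomized, we
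have $\E[Y-f^0(X_1,X_2)\mid X_1]=0$, which determines that function. The
interaction is recovered although the covariates were never randomized together.
\end{example}

\begin{example}\label{ex:unknown}
Now let the causal order be unknown. Suppose that $X_1,X_2,N$ are independent
standard Gaussians in both experiments, that $Y=N$ in the first (which randomizes
$X_1$), and that $Y=\sgn X_1\sgn X_2+N$ in the second (which randomizes $X_2$).
With a hidden standard Gaussian $H$, there are two explanations.
\begin{itemize}
\item $X_1$ comes first and $f^0=\sgn x_1\sgn x_2$. In the first experiment
$X_2\leftarrow H\sgn X_1$ and $\epsilon_Y=N-\sgn H$. In the second,
$\epsilon_Y=N$.
\item $X_2$ comes first and $f^0=0$. In the first experiment $\epsilon_Y=N$. In
the second, $X_1\leftarrow H\sgn X_2$ and $\epsilon_Y=N+\sgn H$.
\end{itemize}
No amount of data from these two experiments distinguishes them.
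\end{example}

\textbf{Why pairs suffice.} An interaction is unconfounded as soon as its causally
last variable is randomized. Two competing explanations of the data may disagree
about which variable is last, but between them they name at most two. An experiment
that randomizes those two is informative under both explanations, and forces them
to agree on the interaction. Terms involving later variables interfere with this
comparison, but they can be removed one at a time.

\textbf{Our Contribution.} Our main result, Proposition~\ref{prop:main}, is a
necessary and sufficient condition on the experiments for identification of $f^0$.
It shows that two-variable experiments identify \emph{every} $f^0$ when the graph
is unknown, and that single-variable experiments do so when a causal order is
known. Proposition~\ref{prop:additive} gives the exact condition in the narrower
additive-noise model of \citet{RR22}. Proposition~\ref{prop:invariant} shows that
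single-variable experiments suffice in that model, with unknown graph, if the
covariate mechanisms are invariant. Proposition~\ref{prop:oracle} turns
identification into a finite-sample oracle inequality. Its constant is exponential
in the number of relevant covariates, and Proposition~\ref{prop:exp} shows that
this is unavoidable. We begin with the simpler linear case, where
Proposition~\ref{prop:linear} gives matching upper and lower bounds. Proofs are in
Appendix~\ref{app:proofs}.

\section{Related Work}

We build on the framework of \citet{RR22}. Their proof of identification under
\eqref{eq:old} removes interaction terms along a topological order, and ours extends
that idea to two competing orders. They give no error bound for their non-linear
estimators.

The closest other result is that of \citet{SS20}. They identify an unrestricted
$f^0$ from observational data and single-variable interventions, assuming that the
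graph is given, that all equations have additive and jointly Gaussian noise, and
that interventions leave everything else unchanged. The first display in
Example~\ref{ex:known} appears in their argument. They leave the relaxation of
Gaussianity to future work. For non-singular noise, our
Proposition~\ref{prop:invariant} contains their theorem, and it needs no
Gaussianity, known graph, observational data or invariant noise law.
\citet{K25} allow non-Gaussian noise, but require the response to be additive over
blocks of covariates, each block being jointly randomized. Their covariates may
interact with their own confounders, which our model does not cover. \citet{J22}
and \citet{E24} study the converse problem of recovering effects of smaller
interventions from joint ones in Gaussian additive-noise models. \citet{JTB23}
combine experiments under graphical adjustment conditions.

For linear models, \citet{HEH12} use designs in which each covariate is randomized
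while any given other one is \emph{not}. That condition appears in
Proposition~\ref{prop:invariant}. It differs from our main condition, which asks
for pairs to be randomized together. \citet{PP22} identify sparse linear effects
with few instruments and prove consistency of an $\ell_0$ estimator. \citet{S26}
obtain rates for sparse effects from unpaired experiments under a restricted
eigenvalue condition. Our linear result also uses an $\ell_0$ constraint, and
obtains the required invertibility from acyclicity.

Our non-linear estimator combines three standard tools: the ANOVA decomposition
\citep{ES81}, estimation by pairwise tests on a net \citep{B06}, and the median of
means \citep{LM19}.

\section{Setting and Notation}\label{sec:setting}

Let $\mathcal{E}$ be a finite set of environments. In environment $e$, a known set
$\phi(e)\subset[p]=\{1,\dots,p\}$ of covariates is randomized, and we observe $n_e$
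independent copies of $(\Xb^e,Y^e)\sim\PP^e$. Samples from different environments
are independent. We put $n=\min_e n_e$, and drop the superscript $e$ when it is
clear.

In the \emph{general model} there is an unknown total order $\pi$ on $[p]$ such
that, for every $e$,
\begin{equation}\label{eq:model}
\begin{cases}
X_j^e\longleftarrow \ff_j^e(\Xb^e_{\{k<_\pi j\}},\Hb^e), & j\notin\phi(e),\\
X_j^e\longleftarrow \epsilon_j^e, & j\in\phi(e),\\
Y^e\longleftarrow f^0(\Xb^e)+\epsilon_Y^e .
\end{cases}
\end{equation}
Here $\Hb^e$ is a hidden vector, $\epsilon_Y^e$ is an integrable centered function
of $\Hb^e$, and $\Hb^e$ and the $\epsilon^e_j$, $j\in\phi(e)$, are jointly
independent. All functions are Borel. Only $f^0$ and $\pi$ are shared across
environments. The mean response under the joint intervention $\Xb=x$ is $f^0(x)$.
Substituting the equations into each other gives
\begin{equation}\label{eq:R}
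X_a^e\indep\big(\Xb^e_{\{k<_\pi a\}},\ \Xb^e_{\phi(e)\setminus\{a\}},\
\epsilon_Y^e\big)\qquad\text{for all } a\in\phi(e).
\end{equation}

The \emph{additive model} is that of \citet[Section~6.1]{RR22}. The order now
includes $Y$, which may cause some covariates, and $f^0$ involves only predecessors
of $Y$. Each non-randomized covariate equals a function $\ff_j^e$ of its
predecessors plus a disturbance $\epsilon_j^e$. The disturbances of the
non-randomized variables, including $\epsilon^e_Y$, may be arbitrarily dependent.
Collecting them in $\Hb^e$ shows that this is a special case of \eqref{eq:model}.

Like \citet{RR22}, we assume that all $\PP^e$ have the same support. Since $f^0$
need not be continuous, we take this to mean that they are mutually absolutely
continuous. The phrase ``almost surely'' then does not depend on $e$.

We allow two kinds of background knowledge. The first is a partial order $\prec$ on
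$[p]$ that $\pi$ is known to extend. The second is an undirected graph $\Hc$ on
$[p]$ of possible interactions. We assume $f^0\in\mathcal{F}_\Hc$, meaning that for
each non-edge $\{a,b\}$, $f^0$ is the sum of a function not involving $x_a$ and a
function not involving $x_b$. Having no knowledge corresponds to empty $\prec$ and
complete $\Hc$, in which case $f^0$ is unrestricted.

We say that $f^0$ is \emph{identified} in a class of models if any two members that
generate the same $(\PP^e)_{e\in\mathcal{E}}$ have almost surely equal response
functions.

\section{High-Dimensional Linear Aggregation without Cone Invertibility}
\label{sec:linear}

Let $f^0(x)=x^T\beta^0$, where the support $S^0$ of $\beta^0$ has at most $s$
elements. For each covariate $j$ we observe, in some environment, a variable $R^j$
with $\E[R^j\epsilon_Y]=0$. Put $Z_j=\E[R^jY]$ and $G_{jk}=\E[R^jX_k]$, so that
$\Zb=\Gb\beta^0$, and let $\hat\Zb,\hat\Gb$ be the sample versions. If $X_j$ is
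randomized and $R^j=(X_j-\E X_j)/\operatorname{Var}X_j$, then \eqref{eq:R} gives
\begin{equation}\label{eq:tri}
G_{jj}=1,\qquad G_{jk}=0\ \text{ for } k<_\pi j,\qquad |G_{jk}|\le M\ \text{ for }
k>_\pi j,
\end{equation}
where $M>0$ bounds the total effect of one covariate on another. We only use
\eqref{eq:tri}, with $\pi$ unknown.

\citet{RR22} minimize $\|\beta\|_1$ subject to
$\|\hat\Zb-\hat\Gb\beta\|_\infty\le\lambda$. Their error bound is inversely
proportional to
\[
\CIF_q(S^0,\Gb)=\inf\Big\{|S^0|^{1/q}\|\Gb u\|_\infty/\|u\|_q:\ u\ne0,\
\|u_{[p]\setminus S^0}\|_1\le\|u_{S^0}\|_1\Big\}.
\]
Randomizing every covariate does not keep this factor large. Take $S^0=\{1\}$,
$G_{j,j+1}=-3$ and all other off-diagonal entries zero. The vector $u_j=3^{1-j}$
shows that $\CIF_q\le3^{1-p}$, so their bound needs $n$ of order at least $9^p$.
This vector is not sparse, which suggests the estimator
\begin{equation}\label{eq:l0}
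\hat\beta\in\arg\min\big\{\|\beta\|_1:\
\|\hat\Zb-\hat\Gb\beta\|_\infty\le\lambda,\ \|\beta\|_0\le s\big\}.
\end{equation}

\begin{proposition}\label{prop:linear}
\textup{(a)} Assume \eqref{eq:tri}, that $p\ge2$ and $\log p\le n$, and that all
$R^j,X_k^e,\epsilon_Y^e$ have sub-Gaussian norm at most $\sigma$. There is a
constant $K$, depending only on $\sigma$, such that the following holds for
$\lambda=K\sqrt{\log p/n}$. If $(1+M)^{2s}\lambda\le M/2$, then with probability at
least $1-1/p$,
\[
\|\hat\beta-\beta^0\|_1\le\frac{4K}{M}\,(1+M)^{2s}\sqrt{\frac{\log p}{n}} .
\]
\textup{(b)} Let $p\ge4s$ and $(1+M)^{2s}\sqrt{\log p/n}\le1$, and consider the $p$
single-variable experiments with $n$ samples each. For every estimator
$\tilde\beta$ there is a linear Gaussian model that satisfies \eqref{eq:tri} and
$\|\beta^0\|_0\le s$, with $\sigma$ depending only on $M$, in which with probability
at least $3/8$,
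\[
\|\tilde\beta-\beta^0\|_\infty\ge\frac{M}{6}\,(1+M)^{2s-2}\sqrt{\frac{\log p}{n}} .
\]
\end{proposition}

The minimax rate in every $\ell_q$ norm is therefore $(1+M)^{2s}\sqrt{\log p/n}$,
up to constants free of $s$, $p$ and $n$. In the example above, $n$ of order
$\log p$ is enough. Nothing is lost when the cone invertibility factor is large.
The proof of Proposition~5 of \citet{RR22} uses only that the estimator satisfies
the moment constraint and has $\ell_1$ norm at most $\|\beta^0\|_1$ whenever
$\beta^0$ is feasible. Their bound thus also holds for \eqref{eq:l0}.

\section{Non-Linear Causal Aggregation}\label{sec:nonlinear}

We first characterize the identifying designs in the general model, then in the
additive model, and finally turn to estimation.

\subsection{Identification under General Mechanisms}

\begin{proposition}\label{prop:main}
In the general model with background knowledge $(\prec,\Hc)$, the function $f^0$ is
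identified if and only if both of the following hold.
\begin{itemize}
\item[\textup{(C1)}] Every covariate belongs to some $\phi(e)$.
\item[\textup{(C2)}] Every edge $\{a,b\}$ of $\Hc$ whose endpoints are incomparable
under $\prec$ is contained in some $\phi(e)$.
\end{itemize}
\end{proposition}

With no background knowledge, the $\binom p2$ two-variable experiments identify
every $f^0$. So do three experiments, each leaving out a different third of the
covariates. If a causal order is known, (C2) is empty and (C1) alone is necessary
and sufficient.

Identification under \eqref{eq:old} is a special case. Let $\Hc$ join the pairs that
are randomized together, and eliminate by substitution any covariate that is never
randomized. Then (C1) and (C2) hold, and $\mathcal{F}_\Hc$ contains all functions of
the form \eqref{eq:old}. It is in general much larger. For the two-variable design,
\eqref{eq:old} allows only second-order interactions, while $\mathcal{F}_\Hc$
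contains all functions.

\subsection{Identification under Additive Mechanisms}

The mechanisms in Example~\ref{ex:unknown} are not additive, so one might hope that
(C2) can be dropped in the additive model. It can be relaxed only when experiments
randomize all covariates but one.

\begin{proposition}\label{prop:additive}
In the additive model with unknown order and $f^0\in\mathcal{F}_\Hc$, the function
$f^0$ is identified if and only if \textup{(C1)} holds and, for every edge $\{a,b\}$
of $\Hc$, either some $\phi(e)$ contains $\{a,b\}$, or both $[p]\setminus\{a\}$ and
$[p]\setminus\{b\}$ occur among the sets $\phi(e)$.
\end{proposition}

The counterexamples in the proof have positive densities, centered disturbances and
finite moments of all orders. They use the freedom to change the mechanisms
$\ff_j^e$ between environments. Without that freedom, single-variable experiments
suffice.

\begin{proposition}\label{prop:invariant}
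Consider additive models with unknown order in which the functions $\ff_j^e$ do not
depend on $e$. The laws of the disturbances may still do so. Assume \textup{(C1)},
and that for all covariates $a\ne k$ some $\phi(e)$ contains $a$ but not $k$. Then
$f^0$ is identified, with no restriction on its interactions.
\end{proposition}

Additivity is needed here, even if observational data are available and
interventions change nothing except their targets.

\begin{example}\label{ex:surgical}
Let $H_1,\dots,H_4,N$ be standard Gaussians and $\theta$ a uniform sign, all
independent and hidden. Write $\sigma_j=\sgn X_j$, and set
$X_1\leftarrow H_1$, $X_3\leftarrow H_3$,
$Y\leftarrow\sigma_1\sigma_2+\theta+N$, and
\[
X_4\leftarrow\begin{cases}\theta\sigma_3|H_4|&\text{if }X_1=H_1,\\
H_4&\text{otherwise,}\end{cases}
\qquad
X_2\leftarrow\begin{cases}H_2&\text{if }X_1=H_1\text{ and }|X_4|=|H_4|,\\
-\theta\sigma_1|H_2|&\text{otherwise.}\end{cases}
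\]
Consider the observational environment and the four experiments that replace one
covariate by a fresh standard Gaussian. In all five, $X_1,\dots,X_4,N$ are
independent standard Gaussians. We have $Y=N$ if $X_1$ or $X_4$ is randomized, and
$Y=\sigma_1\sigma_2+\sigma_3\sigma_4+N$ otherwise. The relabeling
$1\leftrightarrow4$, $2\leftrightarrow3$ therefore gives a model with the same five
distributions. It changes $f^0$ from $\sigma_1\sigma_2$ to $\sigma_3\sigma_4$.
\end{example}

\subsection{Causal Aggregation via Pairwise Comparisons}\label{sec:estimator}

We return to the general model and assume (C1) and (C2). Suppose that covariate $j$
is drawn from a known law $\mu_j$ whenever it is randomized. Let
$\mu=\bigotimes_j\mu_j$, let $\|\cdot\|$ be the norm of $L_2(\mu)$, and let $\Av_k$
be the operator that integrates out $x_k$ with respect to $\mu_k$. Fix a finite set
$\Dc\subset\mathcal{F}_\Hc$ of bounded candidates, each involving at most $s$
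covariates.

To compare $f\in\Dc$ with an opponent $f'\in\Dc$, put $g=f-f'$, and let $W$ be the
set of covariates involved in $f$ or $f'$. Below, $\tau$ and $\tau'$ range over
total orders on $W$ that extend $\prec$, with an extra index $0$ placed first. For
$a\in W$ define
\[
Q_a^\tau=\prod_{k\ge_\tau a}\Av_k,\qquad
D_a^\tau=(I-\Av_a)\prod_{k>_\tau a}\Av_k,
\]
and put $Q_0^\tau=0$ and $D_0^\tau=\prod_{k\in W}\Av_k$. Thus $D^\tau_a$ collects the
ANOVA terms whose $\tau$-last variable is $a$, and $Q_a^\tau$ collects those that
end before $a$. For $a,b\in W\cup\{0\}$ define a test function and a statistic by
\begin{equation}\label{eq:stat}
h_{ab}=D_a^\tau D_b^{\tau'}g,\qquad
\Psi_{ab}=h_{ab}(\Xb)\Big\{Y-f(\Xb)+\big(Q_a^\tau(I-Q_b^{\tau'})g\big)(\Xb)\Big\}.
\end{equation}
We check in the appendix that if $\|h_{ab}\|>0$, then either $a=b=0$ or some
environment randomizes both $a$ and $b$. Fix such an environment $e(a,b)$, with
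$e(0,0)$ arbitrary. Split its data into $m$ blocks of size $\lfloor n/m\rfloor$, and
let $\hat\Psi_{ab}$ be a median of the block averages of $\Psi_{ab}$. The estimator
is
\begin{equation}\label{eq:estimator}
\hat f\in\arg\min_{f\in\Dc}L(f),\qquad
L(f)=\max_{f'\in\Dc}\ \min_{\tau}\ \max_{\tau'}\ \max_{a,b:\,\|h_{ab}\|>0}
\frac{|\hat\Psi_{ab}|}{\|h_{ab}\|},
\end{equation}
where an empty maximum is $0$. In words, a candidate proposes a causal order, which
must survive the tests associated with every order its opponent might propose. The
true order is never estimated.

\begin{proposition}\label{prop:oracle}
Assume that $f^0$ involves at most $s$ covariates, that $|f|\le B$ for all
$f\in\Dc\cup\{f^0\}$, and that $\E[(\epsilon_Y^e)^2\mid\Xb^e]\le B^2$ for all $e$.
Assume also that, for all $e$ and all $J\subset[p]$ with $|J|\le2s$, the law of
$\Xb^e_J$ has a density in $[1/\kappa,\kappa]$ with respect to
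$\bigotimes_{j\in J}\mu_j$. Let $t>0$ and
$m=\lceil8(\log(2|\Dc|)+6s+t)\rceil\le n$. Then, with probability at least
$1-e^{-t}$,
\[
\|\hat f-f^0\|\le(3\kappa^2)^{4s+1}
\Big(2\min_{f\in\Dc}\|f-f^0\|+20B\sqrt{m/n}\Big).
\]
\end{proposition}

No invertibility or ill-posedness condition appears, and the constant does not
depend on $p$ or on the graph.

\begin{corollary}\label{cor:holder}
Let $\Hc$ be complete, let each $\mu_j$ be uniform on $[0,1]$, and keep the
assumptions on the noise and the densities. Suppose that $f^0$ is a function of $s$
unknown covariates that lies in the unit ball of the H\"older space
$C^\alpha([0,1]^s)$. There is an estimator such that, with probability at least
$1-e^{-t}$,
\[
\|\hat f-f^0\|\le C\Big(n^{-\alpha/(2\alpha+s)}+\sqrt{(\log p+t)/n}\Big),
\]
where $C$ depends only on $s,\alpha,\kappa,B$.
\end{corollary}

In ordinary regression with $N$ samples, uniform design and Gaussian noise, the
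minimax error over this class is at least of order
$N^{-\alpha/(2\alpha+s)}+\sqrt{\log p/N}$ for $p\ge2s$ and $\log p\le N$
\citep{S82,YT15}. That problem is an unconfounded submodel of ours, with
$N=\sum_en_e$. Corollary~\ref{cor:holder} is therefore minimax optimal whenever
$N=O(n)$. This covers the three-experiment design above for every $p$, and every
design satisfying (C1) and (C2) for fixed $p$ and comparable sample sizes.

Partial randomization thus costs a factor exponential in $s$. Some such factor is
necessary, even with two candidates and a known order.

\begin{proposition}\label{prop:exp}
Let $p=s$, let the order be known, and consider the $s$ single-variable experiments
with $n\ge(9/8)^{s/2}$ samples each. There are two models, satisfying the
assumptions of Proposition~\ref{prop:oracle} with $\kappa=B=2$, such that every
estimator $\tilde f$ satisfies
$\|\tilde f-f^0\|\ge\frac14(9/8)^{(s-1)/4}n^{-1/2}$ with probability at least $1/4$
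in one of them.
\end{proposition}

\section{Discussion}

When the response has additive noise, the size of the experiments needed for
identification does not grow with the order of the interactions. Two variables at a
time always suffice, and one suffices if the causal order is known or if the
covariate mechanisms are additive and invariant.

Several questions are not settled here. The estimators \eqref{eq:l0} and
\eqref{eq:estimator} use exhaustive search, and we do not know whether efficient
algorithms attain the same guarantees. In the non-linear case, the bases of the
exponentials in Propositions~\ref{prop:oracle} and~\ref{prop:exp} do not match, and
we do not claim optimality of Corollary~\ref{cor:holder} when the number of
environments grows. Finally, if mechanisms and noise laws are all invariant but the
covariates have non-additive noise, pairs suffice and single variables do not
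(Example~\ref{ex:surgical}), but we have no exact characterization of the
identifying designs.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
\textbf{Upper bound.} Each entry of $\hat\Zb-\hat\Gb\beta^0$ and of $\hat\Gb-\Gb$ is
a centered average of at least $n$ independent products of sub-Gaussian variables.
Such products are sub-exponential. Bernstein's inequality
\citep[Lemma~2.7.7 and Theorem~2.8.1]{V18} and a union bound show that, for a
suitable $K$, all $p+p^2$ entries are at most $\lambda$ in absolute value with
probability at least $1-1/p$. On this event $\beta^0$ is feasible. Hence
$u=\hat\beta-\beta^0$ has at most $2s$ non-zero entries, and
\[
\|\Gb u\|_\infty\le\|\hat\Gb u\|_\infty+\lambda\|u\|_1\le2\lambda+\lambda\|u\|_1 .
\]
By \eqref{eq:tri}, $|u_j|\le\|\Gb u\|_\infty+M\sum_{k>_\pi j}|u_k|$. If $T_i$ is the
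sum of $|u_j|$ over the last $i$ elements of the support of $u$, this gives
$T_i\le\|\Gb u\|_\infty+(1+M)T_{i-1}$. Therefore $\|u\|_1\le A\|\Gb u\|_\infty$ with
$A=(1+M)^{2s}/M$. Since $A\lambda\le1/2$, we obtain $\|u\|_1\le4A\lambda$.

\textbf{Lower bound.} Put $d=2s-1$ and $\delta^2=\log p/(8n)$. Let $G_{jk}=-M$ if
$j\le d$ and $k>j$, and let the other off-diagonal entries be zero. In environment
$j$, let $R^j=X_j$ be standard Gaussian and let $X_k\leftarrow G_{jk}X_j+H_k$ for
$k\ne j$. The $H_k$ and a further variable $N$ are independent standard Gaussians,
independent of $X_j$.

For $k>d$ define $u^{(k)}$ by $u^{(k)}_j=M(1+M)^{d-j}\delta$ for $j\le d$,
$u_k^{(k)}=\delta$, and zero elsewhere. Then $\Gb u^{(k)}$ equals $\delta$ in
coordinate $k$ and zero elsewhere, and $\|u^{(k)}\|_1=(1+M)^d\delta\le1$. Let
$\beta^{(0)}$ agree with $-u^{(k)}$ on the first $s$ coordinates and vanish
elsewhere. It does not depend on $k$. Put $\beta^{(k)}=\beta^{(0)}+u^{(k)}$. All
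these vectors are $s$-sparse.

Model $0$ has coefficient $\beta^{(0)}$ and $\epsilon_Y=N$. Model $k$ has
coefficient $\beta^{(k)}$ and, in environment $j$, noise
$\epsilon_Y=N-\sum_{i\ne j}u_i^{(k)}H_i$, whose variance is at most $2$. In model
$k$ and environment $j$,
\[
Y=\Xb^T\beta^{(0)}+N+(\Gb u^{(k)})_jX_j .
\]
So model $k$ differs from model $0$ only in environment $k$, by the mean shift
$\delta X_k$. Under model $0$, the $q=p-d\ge\sqrt p$ likelihood ratios are
independent, with mean $1$ and second moment
$(1-2\delta^2)^{-n/2}\le e^{2n\delta^2}=p^{1/4}\le\sqrt q$. The $\chi^2$ divergence
of the uniform mixture of the models $k>d$ from model $0$ is thus at most
$(\sqrt q-1)/q\le1/4$, and their total variation distance is at most $1/4$. Every
test between them has an error probability of at least $3/8$. Finally,
$\beta_1^{(k)}=0$ for all $k>d$, while $\beta^{(0)}_1=-M(1+M)^{2s-2}\delta$. The
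test that rounds $\tilde\beta_1$ to the nearer of these two values gives the claim,
because $2\sqrt8<6$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Call a function of $x$ \emph{free of} $k$ if it agrees almost surely with a function
that does not involve $x_k$. Say that $a$ and $b$ \emph{interact in} $g$ if $g$ is
not the sum of a function free of $a$ and a function free of $b$. We allow $a=b$, so
$a$ interacts with itself exactly when $g$ is not free of $a$. The following lemma
uses only \eqref{eq:R}, the common support and the centering of the noise.

\begin{lemma}\label{lem:pair}
Assume \textup{(C1)}. Suppose that two models, with response functions $f,f'$ and
orders $\pi,\pi'$, generate the same distributions, and that $g=f-f'$ is not almost
surely zero. Then there are covariates $a\ne b$ that interact in $g$, satisfy
$b<_\pi a$ and $a<_{\pi'}b$, and are not both contained in any $\phi(e)$.
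\end{lemma}

\begin{proof}
\textbf{A product reference measure.} Let $\mu$ be the product of the marginal laws
of the covariates in some fixed environment. For any $a$, choose $e$ with
$a\in\phi(e)$. By \eqref{eq:R}, the law of $\Xb^e_{\{k\le_\pi a\}}$ is the product of
the laws of $\Xb^e_{\{k<_\pi a\}}$ and $X_a^e$. Mutual absolute continuity passes to
marginals and to products. By induction along $\pi$, the law of every $\Xb^e$ is
therefore equivalent to $\mu$. In particular, a function $w$ that is free of each
$k$ in a set $K$ is almost surely a function of $x_{[p]\setminus K}$, as one sees by
integrating these coordinates out of $\arctan w$ one at a time.

\textbf{Choice of the pair.} Put $\epsilon=Y-f(\Xb)$ and $\epsilon'=Y-f'(\Xb)$. In
every environment, $g(\Xb)=\epsilon'-\epsilon$ is integrable with mean zero. So $g$
is not constant. Let $a$ be the $\pi$-last coordinate of which $g$ is not free. Let
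$b$ be the $\pi'$-last coordinate that interacts with $a$ in $g$. Since $a$ interacts
with itself, $b$ exists and $a\le_{\pi'}b$. Since $g$ is not free of $b$, we have
$b\le_\pi a$. It remains to show that no $\phi(e)$ contains both $a$ and $b$, for
then $a\ne b$ by (C1).

\textbf{The contradiction.} Suppose that $a,b\in\phi(e)$, and work in environment
$e$. Let
\[
J=\{k:\ k\le_\pi a\text{ and }k\le_{\pi'}b\}\supset\{a,b\}.
\]
For a real $z$, let $v(x)$ be $g(x)$ with $x_a$ replaced by $z$, and put $u=g-v$. By
Fubini's theorem, almost every $z$ has the following two properties, and we fix such
a $z$.
\begin{itemize}
\item[(i)] $v$ is almost surely a function of $x_{\{k<_\pi a\}}$, and $v(\Xb)$ is
integrable. Indeed, $g(\Xb)$ is an integrable function of the independent pair
$\Xb_{\{k<_\pi a\}}$, $X_a$.
\item[(ii)] $u$ is almost surely a function of $x_J$. Indeed, no $k\notin J$
interacts with $a$, so $g=g_1+g_2$ almost surely, where $g_1$ does not involve $x_a$
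and $g_2$ does not involve $x_k$. The term $g_1$ cancels in $u$, so $u$ is free of
$k$.
\end{itemize}
We have $u(\Xb)=\epsilon'-\{\epsilon+v(\Xb)\}$. By \eqref{eq:R} for the second model,
$X_b\indep(\Xb_{J\setminus\{b\}},\epsilon')$. By \eqref{eq:R} for the first model and
(i), $X_a\indep(\Xb_{J\setminus\{a\}},\epsilon+v(\Xb))$. Conditioning on $\Xb_J$ and
using (ii),
\[
u(\Xb)=\E[\epsilon'\mid\Xb_{J\setminus\{b\}}]
-\E[\epsilon+v(\Xb)\mid\Xb_{J\setminus\{a\}}].
\]
Hence $g=u+v$ is the sum of a function free of $b$ and a function free of $a$. This
contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textbf{Sufficiency.} If two models generate the same distributions but have
different response functions, take $a,b$ from Lemma~\ref{lem:pair}. They interact in
$f-f'\in\mathcal{F}_\Hc$, so $\{a,b\}$ is an edge of $\Hc$. Two extensions of $\prec$
order them differently, so they are incomparable. This contradicts (C2).

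\textbf{Necessity.} Let $X_1,\dots,X_p,N$ be independent standard Gaussians in every
environment. If $a$ is never randomized, then $Y=X_a+N$ is generated both by
$f^0=x_a$, $\epsilon_Y=N$ and by $f^0=0$, $\epsilon_Y=X_a+N$. So (C1) is necessary.
Both of these models are additive.

If (C2) fails for $\{a,b\}$, then $\prec$ has one total extension with $a$ before $b$
and another with $b$ before $a$. Use the two explanations in
Example~\ref{ex:unknown}, with $(a,b)$ in place of $(1,2)$. Treat each environment
with $b\notin\phi(e)$ as the first experiment there. Treat each environment with
$b\in\phi(e)$, and hence $a\notin\phi(e)$, as the second. The resulting models
generate the same distributions, all with positive densities. Their response
functions $\sgn x_a\sgn x_b$ and $0$ both lie in $\mathcal{F}_\Hc$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:additive}}

Sufficiency rests on the first lemma below, and necessity on the second.

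\begin{lemma}\label{lem:shift}
If $X=\ff(V,Z)+\epsilon$, where $Z\indep(V,\epsilon)$ and $Z\indep(V,X)$, then
$\ff(V,Z)$ is almost surely a function of $V$.
\end{lemma}

\begin{proof}
Take the smallest conditional median of both sides given $(V,Z)$. The two
independence statements give
$\operatorname{med}(X\mid V)=\ff(V,Z)+\operatorname{med}(\epsilon\mid V)$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $Z$ be standard Gaussian, and let $r(t)\in\{-1,0,1\}$ be the sign of the integer
nearest to $t$. There are variables $U,T$ such that $(Z,U,T)$ has an almost
everywhere positive density and
\begin{align}
T&=\sgn Z\,\sgn U+N_1, & (U,N_1)&\indep Z,\label{eq:I}\\
U&=\tfrac12\sgn Z\; r(T)+N_2, & (T,N_2)&\indep Z.\label{eq:II}
\end{align}
All of $U,T,N_1,N_2$ are symmetric and have finite moments of all orders.
\end{lemma}

\begin{proof}
Put $\sigma=\sgn Z$. Given $Z$, draw $(K,L)\in(\mathbb{Z}+\frac12)\times\mathbb{Z}$
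with probabilities proportional to $\exp(-2|k|-|l-\sigma\sgn k|)$. The law of
$(K,L-\sigma\sgn K)$ then does not depend on $Z$. Since $|2k|\ge1$, checking the
cases $l\ge1$, $l=0$ and $l\le-1$ gives
\[
2|k|+|l-\sigma\sgn k|=|2k-\sigma\sgn l|+\max(|l|,1).
\]
Moreover, $k-\frac12\sigma\sgn l$ ranges over $\mathbb{Z}$ if $l\neq0$ and over
$\mathbb{Z}+\frac12$ if $l=0$, for both values of $\sigma$. So the law of
$(L,K-\frac12\sigma\sgn L)$ does not depend on $Z$ either. Obtain $U$ and $T$ by
adding independent uniform variables on $(-\frac12,\frac12)$ to $K$ and $L$. Then
$\sgn U=\sgn K$ and $r(T)=\sgn L$, which proves \eqref{eq:I} and \eqref{eq:II}. The
probabilities are positive, decay exponentially, and are invariant under
$(k,l)\mapsto(-k,-l)$. This gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
\textbf{Sufficiency.} Suppose that $\Mc$ and $\Mc'$ generate the same distributions
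and that $g=f-f'$ is not almost surely zero. Take $a,b$ from Lemma~\ref{lem:pair}.
Then $\{a,b\}$ is an edge of $\Hc$ contained in no $\phi(e)$, so both
$[p]\setminus\{a\}$ and $[p]\setminus\{b\}$ occur in the design. The covariates $a$
and $b$ interact in $f$ or in $f'$. Exchanging $(\Mc,a)$ with $(\Mc',b)$ if needed,
assume that they interact in $f$. Then $a$ precedes $Y$ in $\Mc$.

Work in the environment with $\phi(e)=[p]\setminus\{a\}$, and put
$V=\Xb_{[p]\setminus\{a,b\}}$. Since $a<_{\pi'}b$, \eqref{eq:R} for $\Mc'$ gives
$X_b\indep(V,X_a,\epsilon'_Y)$. In $\Mc$ we have
$X_a=\ff_a^e(V,X_b)+\epsilon_a$ with $X_b\indep(V,\epsilon_a,\epsilon_Y)$. By
Lemma~\ref{lem:shift}, $X_a$ is almost surely a function of $(V,\epsilon_a)$, so
$X_b\indep(V,X_a,\epsilon_Y)$ as well. Hence
$g(\Xb)=\E[\epsilon_Y'\mid\Xb]-\E[\epsilon_Y\mid\Xb]$ is free of $b$. This contradicts
the interaction of $a$ and $b$ in $g$.

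\textbf{Necessity.} We have already shown that (C1) is necessary. Suppose that the
other condition fails. After relabeling, $\{1,2\}$ is an edge of $\Hc$ contained in
no $\phi(e)$, and no $\phi(e)$ equals $[p]\setminus\{2\}$. We build two models:
\begin{itemize}
\item $\Mc$ has order $(3,\dots,p,1,2,Y)$ and $f=\sgn x_1\sgn x_2$;
\item $\Mc'$ has order $(Y,2,1,3,\dots,p)$ and $f'=0$.
\end{itemize}
In each environment, covariates not mentioned below are independent standard
Gaussians. Variables for which no equation is given equal their own disturbances.

If $1\notin\phi(e)$, let $(X_2,X_1,Y)=(Z,U,T)$. By \eqref{eq:I}, $\Mc$ generates this
law with $Y\leftarrow f(\Xb)+N_1$. By \eqref{eq:II}, $\Mc'$ generates it with
$X_1\leftarrow\frac12\sgn X_2\;r(Y)+N_2$. In both, the other disturbances are jointly
independent of $X_2$, so $X_2$ may be randomized.

If $1\in\phi(e)$, then $2\notin\phi(e)$, and some $c\ge3$ is also outside $\phi(e)$.
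Let $(X_1,X_2,X_c)=(Z,U,T)$ and $Y=N-N_1$, where $N$ is an independent standard
Gaussian. The model $\Mc$ generates this law with
\[
X_2\leftarrow\tfrac12\sgn X_1\;r(X_c)+N_2,\qquad Y\leftarrow f(\Xb)+(N-T).
\]
Its disturbances $(T,N_2,N-T)$ are independent of $X_1$ by \eqref{eq:II}. The model
$\Mc'$ generates it with $X_c\leftarrow\sgn X_1\sgn X_2+N_1$. Its disturbances
$(N-N_1,U,N_1)$ are independent of $X_1$ by \eqref{eq:I}.

All these laws have almost everywhere positive densities. So $\Mc$ and $\Mc'$ are
admissible, generate the same distributions, and have $f\neq f'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:invariant}}

\begin{proof}
Let $\Mc$ and $\Mc'$ generate the same distributions. Write $X_{p+1}=Y$, and regard
the response functions as the mechanisms $\ff_{p+1}$ and $\ff'_{p+1}$. Let $\pi,\pi'$
be the two orders on $[p+1]$. Call $K\subset[p+1]$ \emph{closed} if, in each model
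and for each $k\in K$, the mechanism of $k$ is almost surely a function of the
predecessors of $k$ that lie in $K$. The set $[p+1]$ is closed. We show that from any
non-empty closed $K$ one can remove an element and keep it closed.

If $p+1$ is last in $K$ for both orders, remove it. Otherwise, by symmetry, we may
assume that the $\pi$-last element of $K$ is a covariate $a$. The set
$K\setminus\{a\}$ then satisfies the requirement for $\Mc$. To check it for $\Mc'$,
fix any $e$ with $a\in\phi(e)$. The model $\Mc$ shows that
$X_a\indep\Xb_{K\setminus\{a\}}$ in this environment.

We claim that each $X_k$, $k\in K\setminus\{a\}$, is almost surely a function of the
disturbances of $\Mc'$ other than that of $a$. We argue by induction along $\pi'$.
The claim is clear if $k\in\phi(e)$. Otherwise, let $V$ collect the
$\pi'$-predecessors of $k$ in $K\setminus\{a\}$, so that
$X_k=\ff'_k(V,X_a)+\epsilon'_k$ almost surely. By induction
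$X_a\indep(V,\epsilon'_k)$, and we know that $X_a\indep(V,X_k)$. By
Lemma~\ref{lem:shift}, $\ff'_k$ is $\PP^e$-almost surely a function of $V$, which
completes the induction.

By assumption, each $k\in K\setminus\{a\}$ lies outside $\phi(e)$ for some such $e$.
Since $\ff_k'$ does not depend on the environment and the laws are equivalent,
$\ff'_k$ is almost surely a function of $V$ in all environments. So
$K\setminus\{a\}$ is closed.

Remove elements until none remain, and let $\tau$ be the reverse of the order of
removal. In both models, every mechanism is almost surely a function of
$\tau$-predecessors. Both therefore satisfy \eqref{eq:R} for $\tau$.
Lemma~\ref{lem:pair} with two equal orders shows that $f=f'$ almost surely.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oracle}}

\begin{proof}
\textbf{The test functions.} The $\Av_k$ are commuting orthogonal projections in
$L_2(\mu)$. For each $\tau$, the $D_a^\tau$ are mutually orthogonal projections with
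$I-Q_a^\tau=\sum_{k\ge_\tau a}D_k^\tau$. So the $h_{ab}$ are mutually orthogonal, and
\[
\bar h_{ab}:=(I-Q_a^\tau)(I-Q_b^{\tau'})g
=\sum_{a'\ge_\tau a,\ b'\ge_{\tau'}b}h_{a'b'},\qquad \bar h_{00}=g .
\]
Suppose that $\|h_{ab}\|>0$ and $a\ne b$. Since $\Av_k(I-\Av_k)=0$, both $a$ and $b$
lie in $W$, with $b<_\tau a$ and $a<_{\tau'}b$. They are thus incomparable. Also
$(I-\Av_a)(I-\Av_b)g\ne0$, so $\{a,b\}$ is an edge of $\Hc$. The environment $e(a,b)$
therefore exists by (C2). If $a=b\in W$, it exists by (C1).

We will use one orthogonality relation twice. Let $\pi$ also denote the restriction
of the true order to $W$. For bounded functions $w,w'$ of $x_W$, and for
$a\in\phi(e)$ or $a=0$,
\begin{equation}\label{eq:zero}
\E\big[(D_a^\pi w)(\Xb^e)\,\{\epsilon^e_Y+(Q_a^\pi w')(\Xb^e)\}\big]=0 .
\end{equation}
For $a=0$ this says that $\epsilon_Y^e$ is centered. Otherwise, condition on
$\epsilon_Y^e$ and the predecessors of $a$, and use \eqref{eq:R} together with
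$\Av_aD_a^\pi=0$.

Let $f^*$ minimize $\|f-f^0\|$ over $\Dc$, and put $\delta=\|f^*-f^0\|$. Expectations
of terms indexed by $(a,b)$ are taken in environment $e(a,b)$. The density bound and
the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:bias}
|\E[h_{ab}\,(f^0-f^*)]|\le\kappa\delta\|h_{ab}\|.
\end{equation}

\textbf{Concentration.} The term in braces in \eqref{eq:stat} is at most
$|\epsilon_Y|+6B$ in absolute value, so
$\E\Psi_{ab}^2\le49\kappa B^2\|h_{ab}\|^2$. Each block has at least $n/(2m)$ samples.
Put $\eta=20B\sqrt{\kappa m/n}$. By Chebyshev's inequality, a block average deviates
from $\E\Psi_{ab}$ by more than $\eta\|h_{ab}\|$ with probability at most $1/4$. By
Hoeffding's inequality, at least half of the blocks do so with probability at most
$e^{-m/8}$.

For fixed $(f,f')$, the statistic $\Psi_{ab}$ is determined by $a$, $b$, the
$\tau$-successors of $a$ and the $\tau'$-successors of $b$. There are at most
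$(2s+1)^24^{2s}\le e^{6s}$ possibilities. At most $2|\Dc|$ ordered pairs $(f,f')$
contain $f^*$. So with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:conc}
|\hat\Psi_{ab}-\E\Psi_{ab}|\le\eta\|h_{ab}\|
\end{equation}
for all statistics of all such pairs. We work on this event.

\textbf{The best candidate scores well.} Take $f=f^*$, any opponent, and $\tau=\pi$.
Since $Y-f^*=\epsilon_Y+(f^0-f^*)$, \eqref{eq:zero} and \eqref{eq:bias} give
$|\E\Psi_{ab}|\le\kappa\delta\|h_{ab}\|$ for all $\tau'$, $a$ and $b$. Hence
$L(\hat f)\le L(f^*)\le\kappa\delta+\eta$.

\textbf{Consequences of a good score.} Now take $f=\hat f$ and $f'=f^*$, so that
$g=\hat f-f^*$. Let $\tau$ attain the minimum in \eqref{eq:estimator} for this pair,
and take $\tau'=\pi$. The term in braces in \eqref{eq:stat} equals
\[
\epsilon_Y+(f^0-f^*)-Q_b^\pi g-\bar h_{ab}.
\]
Since $h_{ab}=D_b^\pi(D_a^\tau g)$, we can apply \eqref{eq:zero} with index $b$.
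Together with \eqref{eq:bias}, \eqref{eq:conc} and the bound on $L(\hat f)$, this
gives
\[
|\E[h_{ab}\bar h_{ab}]|\le\Lambda\|h_{ab}\|,\qquad \Lambda=2(\kappa\delta+\eta).
\]
By the density bounds,
\[
\kappa^{-1}\|h_{ab}\|^2\le\E h_{ab}^2\le\Lambda\|h_{ab}\|
+\kappa\|h_{ab}\|\,\|\bar h_{ab}-h_{ab}\|.
\]
Therefore
\begin{equation}\label{eq:step}
\|h_{ab}\|\le\kappa\Lambda+\kappa^2\|\bar h_{ab}-h_{ab}\|,
\end{equation}
which also holds trivially when $\|h_{ab}\|=0$.

\textbf{Back-substitution.} Replace $a$ and $b$ by their ranks $i,j\in\{0,\dots,|W|\}$
in $\tau$ and $\tau'$, and set $\bar h_{ij}=0$ if a rank exceeds $|W|$. Put
$\gamma_\ell=\max_{i+j=\ell}\|\bar h_{ij}\|$, so that $\gamma_0=\|g\|$ and
$\gamma_{4s+1}=0$. By orthogonality,
\[
\|\bar h_{ij}-h_{ij}\|^2\le\|\bar h_{i+1,j}\|^2+\|\bar h_{i,j+1}\|^2
\le2\gamma_{i+j+1}^2 .
\]
With \eqref{eq:step} and $\kappa\ge1$, we get
$\gamma_\ell\le\kappa\Lambda+\sqrt2(1+\kappa^2)\gamma_{\ell+1}
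\le\kappa\Lambda+3\kappa^2\gamma_{\ell+1}$. Summing the geometric series,
\[
\|\hat f-f^*\|\le\tfrac32\kappa\Lambda(3\kappa^2)^{4s}
\le(3\kappa^2)^{4s+1}\big(\delta+20B\sqrt{m/n}\big).
\]
Adding $\|f^*-f^0\|=\delta$ completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:holder}}

\begin{proof}
We may assume $B\ge1$. The unit ball of $C^\alpha([0,1]^s)$ contains a
$\delta$-net for the supremum norm with log-cardinality at most
$C_1\delta^{-s/\alpha}$, where $C_1$ depends only on $s$ and $\alpha$
\citep[Theorem~2.7.1]{VW96}. Let $\Dc$ be the union of these nets over all choices of
$s$ covariates, so that $\log|\Dc|\le C_1\delta^{-s/\alpha}+s\log p$. Apply
Proposition~\ref{prop:oracle} with $\delta=n^{-\alpha/(2\alpha+s)}$, for which
$\delta^{-s/\alpha}/n=\delta^2$. If $m>n$, the claimed bound exceeds $1$ for $C$
large enough, and $\hat f=0$ satisfies it.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}

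\begin{proof}
\textbf{A base law.} Let $\theta$ be a uniform sign. Given $\theta$, let
$\xi_1,\dots,\xi_{s-1}$ be independent signs, each equal to $\theta$ with probability
$2/3$, and let $\xi_s=\theta$. Put $r_j=\PP(\xi_j=1\mid\xi_1,\dots,\xi_{j-1})$. Draw
$X_j$ uniformly from $[0,r_j]$ if $\xi_j=1$, and from $(r_j,1]$ otherwise. Then $\Xb$
has the uniform law $\mu$ on $[0,1]^s$, each $\xi_j$ is a function of
$X_1,\dots,X_j$, and $\theta=\psi(\Xb)$ for a sign-valued function $\psi$. Let $w_j$
be the conditional density of $X_j$ given $\theta,X_1,\dots,X_{j-1}$. For $j<s$,
\[
w_j=\frac{\PP(\xi_j\mid\theta)}{\PP(\xi_j\mid\xi_1,\dots,\xi_{j-1})}\in[1/2,2].
\]

\textbf{The two models.} In environment $j$, draw the hidden sign $\theta$ and
generate the covariates in order, using $w_k$ for $k\neq j$ and the uniform law for
$X_j$. If $j<s$, then $\psi(\Xb)=\theta$ almost surely, and the density of $\Xb$ is
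$1/w_j\in[1/2,2]$. If $j=s$, then $\Xb\sim\mu$. Let $N$ be an independent standard
Gaussian and $\gamma=\frac12(9/8)^{(s-1)/4}n^{-1/2}\le1$. The first model has $f^0=0$
and $\epsilon_Y=N$. The second has $f^0=\gamma\psi$ and $\epsilon_Y=N-\gamma\theta$.
Both satisfy the assumptions with $\kappa=B=2$, and their response functions are at
distance $\gamma$.

\textbf{Their divergence.} The models agree in every environment $j<s$, where $Y=N$.
In environment $s$, the signs $\psi(\Xb)$ and $\theta$ are independent and
identically distributed given $\xi=(\xi_1,\dots,\xi_{s-1})$. With
$q=\PP(\theta=1\mid\xi)$,
\[
\E(\psi(\Xb)-\theta)^2=8\,\E[q(1-q)]\le4\,\E\sqrt{q(1-q)}
=2\sum_{\xi}\sqrt{\PP(\xi\mid\theta=1)\,\PP(\xi\mid\theta=-1)}=2(8/9)^{(s-1)/2}.
\]
Even if $\theta$ were observed, the Kullback--Leibler divergence between the two
full samples would thus be at most $n\gamma^2(8/9)^{(s-1)/2}=1/4$. By Pinsker's
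inequality, their total variation distance is less than $1/2$. Every estimator
therefore has error at least $\gamma/2$ with probability at least $1/4$ in one of the
two models.
\end{proof}

\end{document}
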